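\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Convex fixed points of the deep diagonal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A convex Poncelet $n$-gon is projectively equivalent to the polygon cut out by its consecutive $k$-diagonals, when the latter is labeled symmetrically. Izosimov proved the converse for $k=2$. We describe all convex polygons with this property, for every $k$, in terms of periodic Jacobi matrices. As an application, we determine the pairs $(n,k)$ for which the converse holds. It holds for $k=3$ and all $n$, and it fails whenever $k\ge4$ and $n>5k$.
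\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Schwartz introduced the \emph{pentagram map} in~\cite{Sch92}. It sends a polygon to the polygon whose vertices are the intersections of consecutive shortest diagonals. Using diagonals that cut off $k$ sides, one obtains the \emph{deep diagonal maps} $T_k$. These maps are closely related to cluster transformations~\cite{Gli,GSTV}.

A polygon is \emph{Poncelet} if it is inscribed in a conic and circumscribed about a conic. By the Poncelet grid theorem~\cite{Sch07,LT}, convex Poncelet polygons give fixed points of the maps $T_k$ on projective equivalence classes. Izosimov~\cite{Izo} proved that $T_2$ has no other convex fixed points. To our knowledge, the corresponding question for $k\ge3$ has remained open. For coprime $n$ and $k$, it is the fixed point case of Schwartz's pentagram rigidity conjecture, which predicts that a polygon whose whole $T_k$-orbit is convex is Poncelet. Schwartz proved that conjecture for $T_3$ on centrally symmetric octagons~\cite{Sch24}. In this paper we answer the fixed point question for all $n$ and $k$.

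Fix integers $n$ and $k$ with $2\le k<n/2$, at least one of which is odd. Put
\begin{align*}
c=\begin{cases}k&\text{if $k$ is odd},\\ k+n&\text{if $k$ is even},\end{cases}
\qquad a=\frac{c+1}{2},\qquad b=\frac{c-1}{2}.
\end{align*}
An $n$-gon $P=(P_i)_{i\in\Z/n\Z}$ in $\R P^2$ is \emph{convex} if it is strictly convex in some affine chart. For such a polygon, define
\begin{align}\label{eq: def of T}
T_k(P)_i=P_{i-a}P_{i+b}\cap P_{i-b}P_{i+a}.
\end{align}
The two lines are consecutive $k$-diagonals, since $a+b\equiv k \pmod n$. This labeling commutes with the reflection $i\mapsto-i$. No such labeling exists when $n$ and $k$ are both even. We say that $P$ is \emph{stationary} if some projective transformation sends $P_i$ to $T_k(P)_i$ for all $i$.

\begin{theorem}[Theorem \ref{theorem: main}]\label{intro: main}
Every convex stationary $n$-gon is Poncelet if and only if there are no integers $j\ge1$ and $m$ such that
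\begin{align}\label{eq: criterion}
j\equiv(k+1)m\pmod 2,\qquad 2+\frac{j(n-2)}{k-1}<m<\frac{(j+1)n}{k}.
\end{align}
\end{theorem}

The interval in \eqref{eq: criterion} is empty for $j\ge k-1$, so this is a finite test.

\begin{corollary}[Corollary \ref{corollary: cases}]
Every convex stationary $n$-gon is Poncelet if $k\le3$, or if $n-2k$ divides $k-1$ or $k$. If $k\ge4$ and $n>5k$, there are convex stationary $n$-gons that are not Poncelet.
\end{corollary}

For example, when $k=4$ the converse of the Poncelet grid theorem holds exactly for $n=9,11,13,17$. When $k=5$ it holds exactly for $11\le n\le16$ and $n=18,20$. See Example \ref{example: small k}. The case $k=2$ is Izosimov's theorem for closed convex polygons. The orbit of a convex stationary polygon is convex, so the rigidity conjecture fails for the coprime pairs satisfying \eqref{eq: criterion}. We do not study non-stationary orbits.

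Theorem \ref{intro: main} follows from a description of all convex stationary polygons. Let $H$ be an $n$-periodic Jacobi matrix with negative off-diagonal entries and spectrum $E\subset(0,\infty)$. Its three lowest periodic eigenvalues $\lambda_0<\lambda_1\le\lambda_2$ have eigenvectors that are the homogeneous coordinates of a convex polygon $P(H)$. Let $s(\lambda)$ and $t(\lambda)$ be the harmonic measures of $E\cap(0,\lambda]$ in the complement of $E$, seen from $\infty$ and from $0$, respectively.

\begin{theorem}[Theorem \ref{theorem: spectral}]
A convex polygon is stationary if and only if it is projectively equivalent to $P(H)$ for some $H$ such that $t-cs$ is an even integer at $\lambda_1$ and on every gap of $E$.
\end{theorem}

The points $(s,t)$ lie on a strictly concave curve, and the theorem confines the gaps to a lattice. Condition \eqref{eq: criterion} says that there is room on such a curve for a lattice point other than the one at $\lambda_1$.

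The idea of attaching commuting difference operators to a fixed point, and of bounding the genus of their real spectral curve, is due to Izosimov~\cite{Izo}. We apply it to the inverse of $T_k$, for which the product of the two operators is tridiagonal for every $k$. The genus bound is replaced by the concavity above, in a form that can also be used to construct polygons.

\section{Periodic Jacobi matrices}
\subsection{Harmonic measures}
Let $E\subset(0,\infty)$ be a union of $g+1$ disjoint compact intervals of positive length, called \emph{bands}. The $g$ open intervals between them are the \emph{gaps}. Put $\Omega=\CC\setminus E$. Let $R$ be the monic polynomial whose roots are the $2g+2$ endpoints, and take $\sqrt R\sim\lambda^{g+1}$ on $\Omega$.

Let $G_\infty$ and $G_0$ be the Green functions of $\Omega\cup\{\infty\}$ with poles at $\infty$ and $0$. Let $\omega_\infty$ and $\omega_0$ be the corresponding harmonic measures on $E$. Up to additive constants,
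\begin{align}\label{eq: potentials}
G_\infty(\lambda)=\int\log|\lambda-x|\,d\omega_\infty(x),\qquad
G_0(\lambda)=\int\log|\lambda-x|\,d\omega_0(x)-\log|\lambda|.
\end{align}
Their complex derivatives have the form
\begin{align*}
2\partial G_\infty=\frac{Q_\infty}{\sqrt R},\qquad 2\partial G_0=\frac{Q_0}{\lambda\sqrt R},
\end{align*}
where $Q_\infty$ and $Q_0$ are real polynomials of degree at most $g$, and $Q_\infty$ has one simple zero in each gap (see \cite[Chapter 5]{Sim}; for $G_0$, apply $\lambda\mapsto1/\lambda$). Put
\begin{align*}
s(\lambda)=\omega_\infty((0,\lambda]),\qquad t(\lambda)=\omega_0((0,\lambda]).
\end{align*}
Then $t$ is a continuous, strictly increasing function of $s\in[0,1]$, and $dt/ds=Q_0/(\lambda Q_\infty)$ inside the bands. We call $(ns(\lambda),nt(\lambda))$ the \emph{label} of $\lambda$. It is constant on the closure of each gap.

The following zero count is of the kind familiar from Harnack curves~\cite{KO}.

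\begin{lemma}\label{lemma: harmonic}
We have the following.
\begin{enumerate}
\item The function $s\mapsto t$ is strictly convex or strictly concave.
\item Let $0<\lambda_0<\min E$. If $\lambda\ne\lambda_0$ and $G_\infty(\lambda)=G_\infty(\lambda_0)$, then $G_0(\lambda)<G_0(\lambda_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a nontrivial real linear combination of $G_0$ and $G_\infty$. Then $2\partial F=Q/(\lambda\sqrt R)$, where $Q\ne0$ is a real polynomial of degree at most $g+1$. Since $F$ vanishes on $E$, Rolle's theorem gives a zero of $Q$ in each gap. Apart from these $g$ zeros, $Q$ has at most one \emph{extra} zero, counted with multiplicity. In particular, all its zeros are real.

(1) Suppose that $t-\theta s$ takes the same value at three values of $s$, and take $F=G_0-\theta G_\infty$. The derivative $d(t-\theta s)/ds=Q/(\lambda Q_\infty)$ changes sign at least twice along $E$. A sign change inside a band gives an extra zero of $Q$. Since $Q_\infty$ changes sign across every gap, a sign change across a gap forces $Q$ to have an even number of zeros in its closure. This also gives an extra zero. Thus $Q$ has two extra zeros, which is impossible. No three points of the graph are therefore collinear, and (1) follows by continuity.

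(2) The level set $\Sigma=\{G_\infty=G_\infty(\lambda_0)\}$ is compact in $\Omega$. It meets $(-\infty,\min E)$ only at $\lambda_0$, because $G_\infty$ is strictly decreasing there. Let $\lambda_*$ maximize $G_0$ on $\Sigma$. The gradients of $G_0$ and $G_\infty$ are linearly dependent at $\lambda_*$, so $\lambda_*$ is real.

Choose $\theta$ so that $F=G_0-\theta G_\infty$ vanishes at $\lambda_*$. Then $F(0)=+\infty$, $F(\lambda_0)\le0$, and $F(\min E)=0$. Hence $Q$ has an extra zero in $(0,\min E)$. If $\lambda_*\ne\lambda_0$, then $\lambda_*$ lies in a gap or to the right of $E$. In both cases, Rolle's theorem gives a second extra zero. Thus $\lambda_0$ is the only maximizer.
\end{proof}

For $\lambda\notin[\min E,\infty)$, define
\begin{align*}
f_E(\lambda)=C_E\exp\left(\frac12\int\log(x-\lambda)\,d(\omega_0-c\,\omega_\infty)(x)\right),
\end{align*}
using the principal logarithm. By \eqref{eq: potentials}, we can choose $C_E>0$ so that
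\begin{align}\label{eq: modulus}
2\log|f_E(\lambda)|=\log|\lambda|+G_0(\lambda)-c\,G_\infty(\lambda).
\end{align}
For real $\lambda$, we have
\begin{align}\label{eq: argument}
\arg f_E(\lambda+i0)=-\frac{\pi}{2}\bigl(t(\lambda)-c\,s(\lambda)\bigr).
\end{align}

\subsection{Floquet solutions}
By a \emph{Jacobi matrix} we mean an operator on sequences $\psi:\Z\to\CC$ of the form
\begin{align*}
(H\psi)(i)=-h_i\psi(i+1)+d_i\psi(i)-h_{i-1}\psi(i-1),
\end{align*}
where $h_i>0$ and $d_i\in\R$ are $n$-periodic. Let $E$ be its spectrum on $\ell^2(\Z)$, and let $\lambda_0\le\lambda_1\le\dots\le\lambda_{n-1}$ be its eigenvalues on $n$-periodic sequences. We use the following classical facts (\cite[Chapters 2, 7, and 8]{Tes}, \cite[Chapter 5]{Sim}).

\begin{enumerate}
\item[(J1)] The set $E$ is a finite union of bands, and $ns\in\Z$ on each gap. We have $\lambda_0=\min E<\lambda_1$, and $[\lambda_1,\lambda_2]$ is the set on which $ns=2$. The equation $H\psi=\lambda\psi$ has a positive solution only if $\lambda\le\min E$, and the periodic solution at $\lambda_0$ can be taken positive.

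\item[(J2)] For $\lambda\in\Omega$, this equation has independent solutions $\psi_\pm$ satisfying $\psi_\pm(i+n)=z^{\pm1}\psi_\pm(i)$, where $|z|=e^{-nG_\infty(\lambda)}$. Up to scalars, they depend holomorphically on $\lambda$. As $\lambda\to\infty$, we have $\psi_+(i+1)/\psi_+(i)\sim-h_i/\lambda$. For $\lambda\in E$, all multipliers have modulus $1$. If $\lambda_j$ is an endpoint of $E$, both $\psi_\pm$ converge there, after scaling, to the periodic eigenvector. If $\lambda_1=\lambda_2$, the limits $\psi_+(\lambda_1\pm i0)$ form a basis of the periodic eigenspace.

\item[(J3)] The Wronskian $W=h_l(\psi_+(l)\psi_-(l+1)-\psi_+(l+1)\psi_-(l))$ is independent of $l$. Put $\Gamma_{il}=\psi_+(i)\psi_-(l)/W$. Then $\Gamma_{il}=O(\lambda^{l-i-1})$ at $\infty$, and both $\Gamma_{il}-\Gamma_{li}$ and $\sqrt R\,(\Gamma_{il}+\Gamma_{li})$ are real polynomials. Moreover,
\begin{align}\label{eq: diagonal}
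\Gamma_{ii}=\bigl((H-\lambda)^{-1}\bigr)_{ii}=-\frac{1}{\sqrt R}\prod_{r=1}^g(\lambda-\gamma_r(i)),
\end{align}
where $\gamma_r(i)$ lies in the closure of the $r$-th gap. If $g=0$, then $h_i$ and $d_i$ are constant.

\item[(J4)] Conversely, let $E$ be a finite union of bands with $ns\in\Z$ on each gap. For any choice of a point $\gamma_r$ in each gap, there is a Jacobi matrix with spectrum $E$ and $\gamma_r(0)=\gamma_r$.
\end{enumerate}

\subsection{The polygon of a Jacobi matrix}
Let $\psi_0,\psi_1,\psi_2$ be independent real periodic eigenvectors for $\lambda_0,\lambda_1,\lambda_2$, with $\psi_0>0$. We define
\begin{align*}
P(H)_i=[\psi_0(i):\psi_1(i):\psi_2(i)].
\end{align*}
The next lemma is a standard application of compound matrices (cf.~\cite{Szw}).

\begin{lemma}\label{lemma: convex}
The polygon $P(H)$ is convex. Conversely, let $\cV$ be a three-dimensional $H$-invariant space of real periodic sequences. If all its Pl\"ucker coordinates, indexed by $0\le i<j<l<n$, are positive, then $\cV$ is spanned by $\psi_0,\psi_1,\psi_2$.
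\end{lemma}
\begin{proof}
Let $-H$ act on $\bigwedge^3\R^n$ as a derivation. In the basis $e_i\wedge e_j\wedge e_l$, its off-diagonal entries move one index to a free neighboring place in $\Z/n\Z$. These entries are positive, because a move between $0$ and $n-1$ permutes the three factors cyclically. The matrix is irreducible. By the Perron--Frobenius theorem, its largest eigenvalue $-\lambda_0-\lambda_1-\lambda_2$ is simple, and the corresponding eigenline is the only one containing a positive vector. This line is spanned by $\psi_0\wedge\psi_1\wedge\psi_2$, which proves the second assertion. It also shows that all triangles $P(H)_iP(H)_jP(H)_l$ with $0\le i<j<l<n$ have the same orientation in the chart where the first coordinate is $1$. Hence $P(H)$ is convex.
\end{proof}

\section{Stationary polygons}
In this section, we characterize the convex stationary polygons by the spectra of Jacobi matrices (Theorem \ref{theorem: spectral}).

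\subsection{Commuting operators}
Let $P$ be a convex stationary polygon, oriented counterclockwise in an affine chart. Put $P'=T_k(P)$, and choose $A\in\mathrm{GL}_3(\R)$ with $AP=P'$. Let $\Pi$ be the convex region bounded by $P$, and let $\ell_i$ be the line directed from $P_{i-a}$ to $P_{i+b}$. Then $P'_i=\ell_i\cap\ell_{i+1}$ is interior to $\Pi$, and $\ell_{i+1}$ crosses $\ell_i$ from right to left.

\begin{lemma}\label{lemma: order}
The region $A\Pi$ lies in the interior of $\Pi$. The points $P_{i-a}$, $P'_{i-1}$, $P'_i$, $P_{i+b}$ lie on $\ell_i$ in this order.
\end{lemma}
\begin{proof}
The side of $A\Pi$ on $\ell_i$ is one of the two projective segments between $P'_{i-1}$ and $P'_i$. The segment that leaves $\Pi$ is crossed by $\ell_{i+k}$ at $P_{i+b}$. This cannot happen to a side of a convex polygon, since $\ell_{i+k}$ contains another side. Hence all the sides are interior to $\Pi$, and so is $A\Pi$.

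Since $2k<n$, the point $P'_{i+k}$ lies strictly to the left of $\ell_i$. Thus $A\Pi$ lies to the left of $\ell_i$. In particular, so does $P'_{i+1}$, which therefore comes after $P'_i$ on $\ell_{i+1}$.
\end{proof}

Let $V_i\in\R^3$ be the lift of $P_i$ to the affine plane. After changing its sign, $A$ maps the cone spanned by the $V_i$ into its interior. By the Perron--Frobenius theorem, $A$ has a simple positive eigenvalue of strictly largest modulus, with an eigencovector that is positive on all $V_i$.

Let $\cV$ be the space of sequences $i\mapsto\varphi(V_i)$, where $\varphi$ is a linear form. Let $S$ be the shift $(S\psi)(i)=\psi(i+1)$.

\begin{proposition}\label{proposition: normal}
We can rescale the $V_i$ by positive numbers so that $V_{i+n}=\rho V_i$ for some $\rho>0$ and the following hold. There are $M>0$ and an operator
\begin{align*}
D=S^bC,\qquad (C\psi)(i)=p_i\psi(i)-q_i\psi(i+1),
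\end{align*}
with positive $n$-periodic $p_i,q_i$, such that:
\begin{enumerate}
\item $H=D^*D=DD^*$ is a Jacobi matrix.
\item $\cV$ is $D$-invariant, and $D=MD^*$ on $\cV$.
\item On $\cV$, the operator $D$ has a simple positive eigenvalue of strictly smallest modulus, with a positive eigenvector.
\item $\prod_{i=1}^n p_i>\prod_{i=1}^n q_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lemma: order} to $\ell_{i+a}$ and $\ell_{i-b}$, the two diagonals through $P_i$. We obtain
\begin{align*}
A^{-1}V_i=p_{i+b}V_{i+b}-q_{i+b}V_{i+a}=p'_iV_{i-b}-q'_iV_{i-a}
\end{align*}
with positive periodic coefficients. Put $C'=p'-q'S^{-1}$, $X=S^bC$, and $Y=C'S^{-b}$. Both $X$ and $Y$ act on $\cV$ by $\varphi\mapsto\varphi\circ A^{-1}$. The operators $XY$ and $YX$ are tridiagonal and agree on $\cV$. Since $V_{i-1},V_i,V_{i+1}$ are linearly independent, we have $XY=YX$.

The off-diagonal entries of this product are negative. Rescaling the $V_i$ conjugates it by a positive diagonal matrix, so we can make it symmetric. The ratios of consecutive scaling factors are periodic. Hence the coefficients remain periodic, and $V_{i+n}=\rho V_i$ for some $\rho>0$.

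The symmetry of $YX=C'C$ says that $p'_i/p_i=q'_{i+1}/q_i$. Denote this ratio by $M_i$, so that $C'=C^*\diag(M_i)$. The symmetry of $S^{-b}XYS^b=CC^*\diag(M_i)$ then gives $M_i=M_{i+1}$. Thus $Y=MX^*$ for a constant $M$. Put $D=\sqrt M\,X$, absorbing the factor into $p_i$ and $q_i$. Then $D^*=Y/\sqrt M$, and (1)--(3) follow.

Let $\psi$ be the positive eigenvector. Multiplying the inequalities $D\psi>0$ over a period gives $\prod p_i>\rho\prod q_i$. The inequalities $D^*\psi>0$ give $\prod p_i>\rho^{-1}\prod q_i$. This proves (4).
\end{proof}

\subsection{The eigenvalue of $D$ on Floquet solutions}
Let $D$ and $H$ be as in Proposition \ref{proposition: normal}. The kernel of $D$ consists of sequences with multiplier $\prod p_i/\prod q_i>1$. Hence $0\notin E$. Since $H=D^*D$, we have $E\subset(0,\infty)$.

\begin{lemma}\label{lemma: f}
There is a holomorphic function $f$ on $\Omega$, real on $\Omega\cap\R$, such that $D\psi_+=f\psi_+$. It agrees with $\pm f_E$ where the latter is defined.
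\end{lemma}
\begin{proof}
The real operators $D$ and $D^*$ commute with $H$ and $S^n$, so they act on $\psi_+$ by scalars. This defines $f$. The product of the two scalars is $\lambda$, so $f$ does not vanish for $\lambda\ne0$. It does not vanish at $0$ either, because $\psi_+$ has multiplier of modulus less than $1$. By (J2), $f$ has exact order $\lambda^{-b}$ at $\infty$.

Let $\lambda$ tend to a point of $E$, and normalize $\psi_+$ to have norm $1$ over a period. Every limit of $\psi_+$ is a common eigenvector of $D$ and $D^*$ with multiplier of modulus $1$. On sequences with this multiplier, $D$ and $D^*$ are Hermitian adjoints. Hence $|f|^2/|\lambda|\to1$.

Since $c=2b+1$, the function $2\log|f|-\log|\lambda|-G_0+c\,G_\infty$ is harmonic on $\Omega\cup\{\infty\}$ with boundary value $0$. It therefore vanishes. By \eqref{eq: modulus}, $f/f_E$ is a constant of modulus $1$, and this constant is real.
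\end{proof}

\subsection{Spectral description of stationary polygons}
\begin{definition}
A Jacobi matrix is \emph{admissible} if $E\subset(0,\infty)$, and $t-cs\in2\Z$ at $\lambda_1$ and on every gap.
\end{definition}

\begin{theorem}\label{theorem: spectral}
A convex polygon is stationary if and only if it is projectively equivalent to $P(H)$ for an admissible Jacobi matrix $H$. In this case, $T_k(P(H))=A\,P(H)$ for a matrix $A$ with $A^{-2}=\diag(\lambda_0,\lambda_1,\lambda_2)$.
\end{theorem}
\begin{proof}
Let $P$ be convex and stationary, and apply Proposition \ref{proposition: normal}. We first show that $\rho=1$. The relabeling $i\mapsto-i$ preserves stationarity, exchanges $X$ and $Y$, and inverts $\rho$. Thus it is enough to exclude $\rho<1$.

Suppose that $\rho<1$. Every eigenvector of $D$ in $\cV\otimes\CC$ is an eigenvector of $H$ with multiplier $\rho$. It is therefore the solution $\psi_+$ at some $\lambda\in\Omega$, and $D=MD^*$ gives $f(\lambda)^2=M\lambda$. By (J2), \eqref{eq: modulus}, and Lemma \ref{lemma: f},
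\begin{align*}
G_\infty(\lambda)=-\frac1n\log\rho,\qquad G_0(\lambda)-c\,G_\infty(\lambda)=\log M.
\end{align*}
Hence $G_\infty$ and $G_0$ take the same values at all these $\lambda$. For the positive eigenvector, $\lambda$ lies in $(0,\min E)$ by (J1). By Proposition \ref{proposition: normal} (3), another eigenvector has larger $|\lambda|$. This contradicts Lemma \ref{lemma: harmonic} (2).

Thus $\cV$ consists of periodic sequences, and Lemma \ref{lemma: convex} shows that $P$ is projectively equivalent to $P(H)$. Pairing $D\psi_0=MD^*\psi_0$ with $\psi_0$ over a period gives $M=1$. So $D$ is symmetric on $\cV$. Its eigenvalue $f(\lambda_1+i0)$ is therefore real. The function $f$ is also real on the gaps. By \eqref{eq: argument}, $H$ is admissible.

Conversely, let $H$ be admissible. We construct difference operators from the function $f=f_E$, in the manner of Krichever~\cite{Kri}. By \eqref{eq: argument}, $f$ has real boundary values on the gaps. The same is true on $(\max E,\infty)$, where $t-cs=-2b$. Hence $f$ extends to a nonvanishing holomorphic function on $\Omega$.

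Put $f^*=\lambda/f$. Then $f=O(\lambda^{-b})$ and $f^*=O(\lambda^{b+1})$ at $\infty$. Since $|f|^2=\lambda$ on $E$, we have $f(\lambda\mp i0)=f^*(\lambda\pm i0)$ there. Thus $f+f^*$ and $(f-f^*)/\sqrt R$ continue holomorphically across the bands. Their singularities at the endpoints are removable, so they are polynomials. By (J3), so is
\begin{align*}
N_{il}&=f\,\Gamma_{il}-f^*\Gamma_{li}\\
&=\tfrac12(f+f^*)(\Gamma_{il}-\Gamma_{li})+\tfrac12(f-f^*)(\Gamma_{il}+\Gamma_{li}).
\end{align*}
At $\infty$, we have $N_{il}=O(\lambda^{l-i-b-1})+O(\lambda^{b+i-l})$. Hence $N_{il}$ is a real constant when $l-i$ equals $b$ or $a=b+1$. The definition of $W$ gives the identities
\begin{equation}\label{eq: two relations}
\begin{split}
f\,\psi_+(i)&=h_{i+b}\bigl(N_{i,i+a}\,\psi_+(i+b)-N_{i,i+b}\,\psi_+(i+a)\bigr),\\
f^*\psi_+(i)&=h_{i-a}\bigl(N_{i-a,i}\,\psi_+(i-b)-N_{i-b,i}\,\psi_+(i-a)\bigr),
\end{split}
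\end{equation}
whose coefficients on the right are independent of $\lambda$.

For $j=0,1,2$, the boundary value $\nu_j$ of $f$ at $\lambda_j$ is real. Thus $\nu_j^2=\lambda_j$, and $f^*$ has the same boundary value. By (J2), the identities \eqref{eq: two relations} hold with $\psi_+$ replaced by $\psi_j$, and with $f$ and $f^*$ replaced by $\nu_j$.

Put $P=P(H)$ and $A=\diag(\nu_0,\nu_1,\nu_2)^{-1}$. The identities say that $P_i$ lies on the line through $AP_{i+b}$ and $AP_{i+a}$, and on the line through $AP_{i-a}$ and $AP_{i-b}$. Hence the line through $AP_i$ and $AP_{i+1}$ is $P_{i-b}P_{i+a}$. Intersecting two consecutive lines gives $AP_i=T_k(P)_i$.
\end{proof}

For an admissible matrix, the label $(m,u)$ of $\lambda_1$ or of a gap belongs to the lattice
\begin{align*}
\Lambda=\{(m,u)\in\Z^2\mid u\equiv cm\pmod{2n}\}
\end{align*}
and satisfies $0<m,u<n$. At $\lambda_1$ we have $m=2$ and $u\equiv2k\pmod{2n}$, so the label is $(2,2k)$. This point lies above the diagonal. By Lemma \ref{lemma: harmonic} (1), we obtain the following.

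\begin{corollary}\label{corollary: labels}
For an admissible Jacobi matrix, the labels of the gaps are points of $\Lambda$ on the graph of a strictly increasing, strictly concave function passing through $(0,0)$, $(2,2k)$, and $(n,n)$.
\end{corollary}

\section{Poncelet polygons}
We now compare the polygons of Theorem \ref{theorem: spectral} with Poncelet polygons, and then determine when the spectrum can have an additional gap.

\subsection{Poncelet polygons and gaps}
We use Jacobi's parametrization (see~\cite{DR,LT}). Every convex Poncelet $n$-gon is projectively equivalent to a polygon
\begin{align*}
P(\kappa,\sigma)_i=[1:\cn(\sigma+i\tau):\sn(\sigma+i\tau)],\qquad\tau=4K/n,
\end{align*}
where $\kappa\in[0,1)$ is the modulus, $K$ is the quarter period, and $\sigma\in\R$. Here $i$ is the integer index. The identity
\begin{align}\label{eq: addition}
\cn(x-y)=\cn x\cn y+\sn x\sn y\dn(x-y)
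\end{align}
shows that the chord between the parameters $x\pm y$ has the affine equation $X\cn x+Y\sn x\dn y=\cn y$. The two lines in \eqref{eq: def of T} have $x=\sigma+i\tau\mp\tau/2$ and $y=c\tau/2$. Using \eqref{eq: addition} again, we find that $P(\kappa,\sigma)$ is stationary, with
\begin{align}\label{eq: A Poncelet}
A=\diag\left(1,\ \frac{\cn(c\tau/2)}{\cn(\tau/2)},\ \frac{\cn(c\tau/2)}{\cn(\tau/2)}\cdot\frac{\dn(\tau/2)}{\dn(k\tau/2)}\right).
\end{align}

\begin{proposition}\label{proposition: gaps}
We have the following.
\begin{enumerate}
\item If a Jacobi matrix $H$ has no gap other than possibly $(\lambda_1,\lambda_2)$, then $P(H)$ is inscribed in a conic.
\item Suppose that $E\subset(0,\infty)$ has exactly two gaps, that both labels lie in $\Lambda$, and that one of them is $(2,2k)$. Then there is an admissible $H$ with spectrum $E$ such that $P(H)$ is not Poncelet.
\end{enumerate}
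\end{proposition}
\begin{proof}
(1) If $g=0$, then $H$ has constant coefficients, and $P(H)$ is projectively regular. Let $g=1$. Multiply \eqref{eq: diagonal} by $\sqrt R$, and let $\lambda\to\lambda_j$ for $j=0,1,2$. By (J2),
\begin{align*}
\lambda_j-\gamma_1(i)=e_j\,\psi_j(i)^2
\end{align*}
with real $e_j$ independent of $i$, and $e_0\ne0$. Eliminating $\gamma_1(i)$ gives
\begin{align*}
(\lambda_1-\lambda_2)e_0\psi_0^2+(\lambda_2-\lambda_0)e_1\psi_1^2+(\lambda_0-\lambda_1)e_2\psi_2^2=0.
\end{align*}
This is a nonzero quadratic equation. The conic is nondegenerate, since $n\ge5$ and no three vertices are collinear.

(2) By (J4), each choice of $(\gamma_1,\gamma_2)$ in the two gaps gives a Jacobi matrix $H$ with spectrum $E$. It is admissible, and $\lambda_0,\lambda_1,\lambda_2$ depend only on $E$. Expanding \eqref{eq: diagonal} at $\infty$ expresses $\gamma_1+\gamma_2$ and $\gamma_1\gamma_2$ as polynomials in $H_{00}$ and $(H^2)_{00}$, with coefficients depending only on $E$.

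Suppose that $P(H)$ is equivalent to $P(\kappa,\sigma)$. The matrix $A$ is determined by the polygon up to a scalar. By Theorem \ref{theorem: spectral} and \eqref{eq: A Poncelet}, the ratio $\dn(\tau/2)/\dn(k\tau/2)$ is one of the numbers $\sqrt{\lambda_j/\lambda_l}$ with $0\le j,l\le2$. This ratio is analytic in $\kappa$. It equals $1$ at $\kappa=0$ and exceeds $1$ for $\kappa>0$, because $\tau/2<k\tau/2<K$. Hence $\kappa$ belongs to a countable set depending only on $E$.

Fix such a $\kappa$. Let $V_i$ be the displayed lift of $P(\kappa,\sigma)_i$, and scale \eqref{eq: A Poncelet} so that the smallest eigenvalue of $A^{-2}$ is $\lambda_0$. Expanding $A^{-2}V_i$ in the basis $V_{i-1},V_i,V_{i+1}$ defines a tridiagonal operator that depends smoothly on $\sigma$. If $P(H)$ is equivalent to $P(\kappa,\sigma)$, this operator is conjugate to $H$ by a diagonal matrix, again by Theorem \ref{theorem: spectral}. It therefore determines $H_{00}$ and $(H^2)_{00}$.

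Thus the pairs $(\gamma_1+\gamma_2,\gamma_1\gamma_2)$ that give Poncelet polygons lie on countably many smooth parametrized curves. These have measure zero, while the possible pairs fill a nonempty open subset of $\R^2$.
\end{proof}

\subsection{Spectra with prescribed labels}
The next proposition shows that concavity is the only restriction on the labels.

\begin{proposition}\label{proposition: existence}
Let $0=s_0<\dots<s_{g+1}=1$ and $0=t_0<\dots<t_{g+1}=1$. Put $\alpha_r=s_{r+1}-s_r$ and $\beta_r=t_{r+1}-t_r$, and suppose that $\beta_0/\alpha_0>\dots>\beta_g/\alpha_g$. Then there is a set $E\subset(0,\infty)$ with $g$ gaps such that $(s,t)=(s_r,t_r)$ on the $r$-th gap.
\end{proposition}
\begin{proof}
Put $w_0=1$. For $r=0,\dots,g-1$, define $\delta_r$ and $w_{r+1}$ by
\begin{align}
\alpha_{r+1}w_{r+1}-\alpha_rw_r&=(\alpha_0+\dots+\alpha_r)\,\delta_r,\label{eq: tropical 1}\\
\beta_rw_r-\beta_{r+1}w_{r+1}&=(\beta_{r+1}+\dots+\beta_g)\,\delta_r.\label{eq: tropical 2}
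\end{align}
Eliminating $w_{r+1}$ shows that $\delta_r$ is a positive multiple of $(\beta_r\alpha_{r+1}-\alpha_r\beta_{r+1})w_r$. By induction, all $\delta_r$ and $w_r$ are positive. Put $\xi_0=0$ and $\xi_{r+1}=\xi_r+\delta_r$. For large $L$, define
\begin{align*}
E_L=\bigcup_{r=0}^g\left[e^{L\xi_r},\ e^{L\xi_r}\bigl(1+e^{-Lw_r}\bigr)\right].
\end{align*}
Let $\alpha'_r$ and $\beta'_r$ be the masses of its $r$-th band for $\omega_\infty$ and $\omega_0$.

The potential $\int\log|y-x|\,d\omega_\infty(x)$ is constant for $y\in E_L$. We average it over $y$ with respect to the arcsine measure of the $r$-th band. For $x$ in this band, the average of $\log|y-x|$ is $L(\xi_r-w_r)-\log4$. For $x$ in another band, say the $l$-th, it is $L\max(\xi_r,\xi_l)+O(1)$. Therefore
\begin{align*}
\sum_{l=0}^g\alpha'_l\max(\xi_r,\xi_l)-\alpha'_rw_r
\end{align*}
is independent of $r$ up to $O(1/L)$. Taking differences, we see that the $\alpha'_r$ satisfy \eqref{eq: tropical 1} up to $O(1/L)$.

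For fixed $\delta$ and $w$, the equations \eqref{eq: tropical 1} express every $\alpha_r$ as a positive multiple of $\alpha_0$. They thus have a unique solution with sum $1$, and $\alpha'_r=\alpha_r+O(1/L)$. The inversion $x\mapsto1/x$ replaces $\xi_r$ by $-\xi_r$ and turns $\omega_0$ into the harmonic measure at $\infty$. The same argument, with \eqref{eq: tropical 2}, gives $\beta'_r=\beta_r+O(1/L)$.

Now let the data $(s_r,t_r)_{1\le r\le g}$ vary in a small closed ball in $\R^{2g}$ centered at the given point. The estimates are uniform on this ball. The map sending the data to the values of $(s,t)$ on the gaps of $E_L$ is continuous and differs from the identity by $O(1/L)$. For large $L$, Brouwer's fixed point theorem shows that its image contains the center.
\end{proof}

\subsection{The converse of the Poncelet grid theorem}
\begin{theorem}\label{theorem: main}
Every convex stationary $n$-gon is Poncelet if and only if there are no integers $j\ge1$ and $m$ satisfying \eqref{eq: criterion}.
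\end{theorem}
\begin{proof}
The points of $\Lambda$ are the pairs $(m,u)$ with $u=km-nj$ and $j\equiv(k+1)m\pmod2$. The points $(0,0)$, $(2,2k)$, $(m,u)$, $(n,n)$ form, in this order, a strictly increasing and strictly concave chain if and only if
\begin{align}\label{eq: chain}
m>2,\qquad u<km,\qquad u<n,\qquad (u-2k)(n-2)>(m-2)(n-2k).
\end{align}
The last three inequalities are equivalent to $j\ge1$, $km<(j+1)n$, and $(k-1)(m-2)>j(n-2)$, respectively, and they imply the first. Hence \eqref{eq: criterion} has a solution with $j\ge1$ if and only if some point of $\Lambda$ satisfies \eqref{eq: chain}.

Suppose that there is such a point $(m,u)$. Proposition \ref{proposition: existence} gives a set $E$ with two gaps, labeled $(2,2k)$ and $(m,u)$. Proposition \ref{proposition: gaps} (2) then gives an admissible $H$ such that $P(H)$ is not Poncelet. This polygon is convex by Lemma \ref{lemma: convex} and stationary by Theorem \ref{theorem: spectral}.

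Suppose that there is no such point, and let $P=P(H)$ be convex and stationary, with $H$ admissible. By Corollary \ref{corollary: labels}, no gap has a label with $m>2$. A gap with $m=1$ would satisfy $k<u<2k$ and $u\equiv k\pmod n$, which is impossible. By Proposition \ref{proposition: gaps} (1), $P$ is inscribed in a conic.

It remains to apply this conclusion to the dual polygon $P^\vee$, whose $i$-th vertex is the line $P_iP_{i+1}$. It is convex. Put $P'=T_k(P)=AP$ and $L_i=P'_iP'_{i+1}=P_{i-b}P_{i+a}$. Then $P_i=L_{i-a}\cap L_{i+b}$ and $P_{i+1}=L_{i-b}\cap L_{i+a}$. In the dual plane, this says that $T_k((P')^\vee)=P^\vee$. Since $(P')^\vee$ is projectively equivalent to $P^\vee$, the polygon $P^\vee$ is stationary. Thus $P^\vee$ is inscribed in a conic, and $P$ is circumscribed about a conic.
\end{proof}

\begin{corollary}\label{corollary: cases}
Every convex stationary $n$-gon is Poncelet if $k\le3$, or if $n-2k$ divides $k-1$ or $k$. If $k\ge4$ and $n>5k$, there are convex stationary $n$-gons that are not Poncelet.
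\end{corollary}
\begin{proof}
Put $d=n-2k$. The upper bound for $m$ in \eqref{eq: criterion} exceeds the lower bound by
\begin{align}\label{eq: length}
\frac{d\,(k-1-j)}{k(k-1)}.
\end{align}
A solution therefore has $1\le j\le k-2$, and $j$ is even when $k$ is odd. This excludes $k\le3$. With $p=m-2-2j$, the inequalities become
\begin{align*}
jd<p(k-1)<pk<(j+1)d,
\end{align*}
so $d$ divides neither $k-1$ nor $k$.

Now let $k\ge4$ and $d>3k$. If $k$ is odd, take $j=2$. Then \eqref{eq: length} exceeds $1$, so the interval contains an integer. If $k$ is even, take $j=1$. Then \eqref{eq: length} exceeds $2$, so the interval contains an odd integer.
\end{proof}

\begin{example}\label{example: small k}
Let $k=4$, so that $n\ge9$ is odd. We need an odd integer strictly between $(n+4)/3$ and $n/2$, or an even integer strictly between $(2n+2)/3$ and $3n/4$. There is none for $n=9,11,13,17$. We can take $m=7$ for $n=15$ and $m=9$ for $n=19$, and Corollary \ref{corollary: cases} covers $n\ge21$. For $n=15$, the two gaps have labels $(2,8)$ and $(7,13)$.

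Let $k=5$. We need an integer strictly between $n/2+1$ and $3n/5$. There is one exactly for $n=17$, $n=19$, and $n\ge21$.
\end{example}

\begin{remark}
When $n$ is even and $k$ is odd, the choice $c=k+n$ gives a second labeling that commutes with $i\mapsto-i$. Apart from the parity of $j$, the proofs of Theorems \ref{theorem: spectral} and \ref{theorem: main} use only that $c$ is odd and congruent to $k$ modulo $n$. Both theorems therefore hold for this labeling, with the congruence in \eqref{eq: criterion} replaced by $j\equiv m\pmod2$. We make no claim about other cyclic relabelings.
\end{remark}

\end{document}
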